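\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Df}{{\mathfrak D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Li--Weston bound on strict $p$-negative type]
{A short proof of the Li--Weston bound on strict $p$-negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Weston \cite{LW} showed that a finite metric space with a positive $p$-negative type gap
has strict $q$-negative type on an explicit interval $[p,p+\zeta)$, and ordinary $q$-negative type
at its right endpoint. We prove this theorem, with the same $\zeta$, in three displayed lines. The
idea is to follow the ratio of the two sides of a negative type inequality instead of their
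difference. The only tool is one application of the Cauchy--Schwarz inequality, and the argument
also identifies all spaces for which the bound is attained. We then give self-contained proofs
that $p$-negative type implies strict $q$-negative type for $0 \leq q<p$, and of the classification
of the intervals on which strict negative type can hold.
\end{abstract}
\maketitle

\section{Introduction and Summary}
Negative type inequalities have their origin in the problem of recognizing the subsets of Hilbert
space among all metric spaces. For $p>0$, Schoenberg \cite{S1,S2} showed that $(X,d)$ has
$p$-negative type exactly when $(X,d^{p/2})$ embeds isometrically in a Hilbert space, and that the
property passes to smaller exponents. Strict $1$-negative type of finite spaces was investigated by
Hjorth et al.\ \cite{HLM}. Doust and Weston \cite{DW} measured strictness by a constant
$\Gamma_X^p$, the gap, and observed that a finite space with a positive gap keeps its strict
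negative type when the exponent is raised slightly.

The main theorem of Li and Weston \cite[Theorem 3.3]{LW} says by how much the exponent may be
raised, in terms of the gap, the number of points, and the extreme distances. The case $p=0$ is due
to Weston \cite{W}, and the two papers use the same additive perturbation argument. We know of no
other proof of the bound; Wolf \cite{Wo2}, for instance, quotes it from \cite{LW}. Li and Weston
deduce that a finite space is never of strict negative type at its supremal exponent, and they show
separately that strictness holds at all smaller exponents. These two facts underlie S\'anchez's
formula \cite{Sa} for that exponent.

Our aim is a simpler proof of the bound. Section 2 contains the definitions. Section 3 contains the
proof, which rests on a single observation. Raising the exponent by $t$ multiplies every term of a
negative type inequality by a number between $\delta^t$ and $\Delta^t$, where $\delta$ and $\Delta$
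are the least and greatest non-zero distances. So if one side exceeds the other by a factor $K$,
the inequality survives as long as $(\Delta/\delta)^t \leq K$. The Li--Weston formula is this
condition for a value of $K$ supplied by the gap. Remark \ref{compare} records what is borrowed
from earlier work and which steps have been removed.

In Section 4 we recover the failure of strictness at the supremal exponent and determine the case
of equality in the bound. Section 5 treats the other principal results of \cite{LW}. There the
negative type form is written as the integral of a square, and strictness holds because the
integrand has a pole. Apart from the application to trees in Corollary \ref{tree}, no proof below
depends on a cited result.

Throughout, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ denote the Euclidean norm and inner product
on $\Rb^n$, and $e_1,\ldots,e_n$ is the standard basis. We write $\one_A$ for the indicator vector
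of a set $A$ and $\one$ for the vector $(1,\ldots,1)$.

\section{A quadratic form for ordinary and strict $p$-negative type}
Given distinct points $x_1,\ldots,x_n$ ($n \geq 2$) of a metric space $(X,d)$, put
$d_{ij}=d(x_i,x_j)$. For $r \geq 0$ consider the quadratic form
\[
Q_r(\eta) = -\sum_{i<j} d_{ij}^{\,r}\,\eta_i\eta_j
\qquad\text{on}\qquad
H=\{\eta\in\Rb^n : \eta_1+\cdots+\eta_n=0\}.
\]

\begin{defn}
The space $(X,d)$ has \textit{$r$-negative type} if $Q_r \geq 0$ on $H$ for every choice of the
points. It has \textit{strict $r$-negative type} if $Q_r>0$ on $H\setminus\{0\}$ for every such
choice. The supremum of the exponents $r$ for which $X$ has $r$-negative type is denoted by
$\wp(X)$.
\end{defn}

\noindent Expanding $(\eta_1+\cdots+\eta_n)^2=0$ gives
\begin{equation}\label{zero}
Q_0(\eta)=\tfrac12|\eta|^2 \qquad (\eta\in H),
\end{equation}
so strict $0$-negative type always holds.

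When $X$ is finite it suffices to let $x_1,\ldots,x_n$ list all of $X$, since $\eta$ may have zero
entries. Call $\eta\in H$ \textit{normalized} if its positive entries sum to $1$, in which case its
negative entries sum to $-1$. Every non-zero vector in $H$ is a multiple of a normalized one. For
normalized $\eta$ we sort the terms of $Q_r(\eta)$ by sign:
\[
Q_r(\eta)=R_r-L_r, \qquad
L_r=\sum_{\substack{i<j\\ \eta_i\eta_j>0}} d_{ij}^{\,r}\,|\eta_i\eta_j|, \qquad
R_r=\sum_{\substack{i<j\\ \eta_i\eta_j<0}} d_{ij}^{\,r}\,|\eta_i\eta_j|.
\]
Note that $R_r>0$ and $R_0=1\cdot 1=1$.

\begin{defn}[Doust and Weston \cite{DW}]
The \textit{$p$-negative type gap} of a finite metric space $(X,d)$ with at least two points is
$\Gamma_X^p=\inf\{Q_p(\eta) : \eta \text{ normalized}\}$.
\end{defn}

\noindent This is the constant used in \cite{LW}. What is called there a normalized simplex is the
list of the positive and the negative entries of a normalized $\eta$, and its simplex gap is
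$R_p-L_p$.

\section{A multiplicative proof of the lower bound on supremal $p$-negative type}
For a metric space with $n\geq 3$ points, let $\delta$ be the least non-zero distance, $\Delta$ the
diameter, and $\Df=\Delta/\delta$ the scaled diameter. Put
\[
\gamma(n)=1-\frac12\left(\frac{1}{\lfloor n/2\rfloor}+\frac{1}{\lceil n/2\rceil}\right)
=1-\frac{n}{2\lfloor n/2\rfloor\lceil n/2\rceil}>0.
\]

\begin{thm}[{Li and Weston \cite[Theorem 3.3]{LW}}]\label{main}
Let $(X,d)$ be a metric space with $n \geq 3$ points, let $p\geq 0$, and suppose that
$\Gamma_X^p>0$. Set
\[
K=1+\frac{\Gamma_X^p}{\gamma(n)\Delta^p}, \qquad \zeta=\frac{\ln K}{\ln \Df}.
\]
Then $X$ has $q$-negative type for $q\in[p,p+\zeta]$ and strict $q$-negative type for
$q\in[p,p+\zeta)$. In particular, $\wp(X)\geq p+\zeta$. (If $\Df=1$, then $\zeta=\infty$ and both
intervals mean $[p,\infty)$.)
\end{thm}

\begin{proof}
Fix a normalized $\eta$, and let $A=\{i:\eta_i>0\}$ have $a$ elements. As $\eta$ is orthogonal to
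$\one$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
1=\Bigl\langle \eta,\ \one_A-\frac an\one\Bigr\rangle^2
\leq |\eta|^2\,\frac{a(n-a)}{n}
\leq |\eta|^2\,\frac{\lfloor n/2\rfloor\lceil n/2\rceil}{n}.
\end{equation}
So by (\ref{zero}), $L_0=1-\frac12|\eta|^2\leq\gamma(n)$. Hence $L_p\leq\gamma(n)\Delta^p$, and
therefore
\begin{equation}\label{margin}
KL_p\leq L_p+\Gamma_X^p\leq R_p.
\end{equation}
Let $q=p+t$ with $t\geq0$. Since $\delta^t\leq d_{ij}^{\,t}\leq\Delta^t$ for all $i<j$,
\begin{equation}\label{chain}
L_q\leq \Delta^tL_p\leq\frac{\Delta^t}{K}\,R_p\leq\frac{\Df^t}{K}\,R_q.
\end{equation}
The factor $\Df^t/K$ is at most $1$ for $t\leq\zeta$ and less than $1$ for $t<\zeta$. As $R_q>0$,
we get $Q_q(\eta)\geq0$ in the first case and $Q_q(\eta)>0$ in the second.
\end{proof}

\noindent The estimate for trees in \cite[Corollary 3.4]{LW} follows just as it does there.

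\begin{cor}\label{tree}
If $T$ is a tree with $n\geq3$ vertices, edges of length one, and diameter $\Df$, then
\[
\wp(T)\geq 1+\frac{1}{\ln\Df}\,\ln\left(1+\frac{1}{(n-1)\gamma(n)\Df}\right).
\]
\end{cor}

\begin{proof}
Doust and Weston \cite{DW} proved that a finite tree with edge lengths $\ell_e$ has
$\Gamma_T^1=(\sum_e \ell_e^{-1})^{-1}$. Here this equals $1/(n-1)$, and $\delta=1$.
\end{proof}

\begin{rem}\label{compare}
The splitting into $L_r$ and $R_r$ and the inequality $L_0\leq\gamma(n)$ are taken from
\cite{W,LW}. The argument in \cite{LW} is also elementary, but it estimates the increment
$L_q-L_p$. To do so it sets aside the discrete metric, rescales so that $\delta=1$, uses the
monotonicity of $x^q-x^p$ on $[1,\infty)$, solves the resulting inequality for $q$, and undoes the
scaling. The homogeneous inequalities (\ref{margin}) and (\ref{chain}) make all of this
unnecessary.

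The bound on $L_0$ comes in \cite{LW} from two lemmas whose proofs are omitted. They optimize in
turn over the weights on each side, the sizes of the two sides, and the size of the support. Line
(\ref{cs}) replaces both lemmas, proofs included.

Two further debts should be recorded. Centered sign vectors, which are multiples of the test vector
in (\ref{cs}), occur in Wolf's duality formula for the gap and in his computation of the gap of a
discrete space \cite[Section 3]{Wo1}. Comparing the positive and negative terms by their ratio is
familiar from the formula of Linial, London and Rabinovich \cite{LLR} for Euclidean distortion,
which Robertson \cite{R} has brought into the theory of $p$-negative type.
\end{rem}

\section{Strictness fails at the supremal exponent of a finite metric space}
The next statement combines Theorem 4.1 and Corollaries 4.3 and 4.4 of \cite{LW}. The compactness
argument is theirs. Continuity of the gap in the exponent can be used in place of Theorem
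\ref{main}, as in \cite[Section 3]{R}, but that route gives no value for $\zeta$.

\begin{cor}\label{notstrict}
A finite metric space $X$ with at least two points has strict $p$-negative type if and only if
$\Gamma_X^p>0$. If $\wp=\wp(X)$ is finite, then $Q_\wp(\eta)=0$ for some normalized $\eta$, so $X$
does not have strict $\wp$-negative type.
\end{cor}

\begin{proof}
The normalized vectors form the compact set $\{\eta\in H:\sum_i|\eta_i|=2\}$, so the infimum
defining the gap is attained. This proves the first claim. If $\wp<\infty$, then $n\geq3$, and
$\Gamma_X^\wp\geq0$ because each $Q_r(\eta)$ is continuous in $r$. Theorem \ref{main} rules out
$\Gamma_X^\wp>0$.
\end{proof}

\noindent We can now read off when Theorem \ref{main} is exact. Call $X$ \textit{balanced
bipartite} if it splits into sets of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, with
distance $\Delta$ between distinct points of the same set and distance $\delta$ between the sets.
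Such metric spaces exist for all $n\geq3$ and $1<\Df\leq2$. Weston \cite{W} used them to show that
the bound is sharp when $p=0$.

\begin{cor}\label{equality}
In Theorem \ref{main}, suppose that $\Df>1$. Then $\wp(X)=p+\zeta$ if and only if $X$ is balanced
bipartite.
\end{cor}

\begin{proof}
Put $q=p+\zeta$ and suppose that $\wp(X)=q$. Corollary \ref{notstrict} gives a normalized $\eta$
with $L_q=R_q$, so equality holds throughout (\ref{chain}) with $t=\zeta>0$. The outer equalities
force $d_{ij}=\Delta$ when $\eta_i\eta_j>0$ and $d_{ij}=\delta$ when $\eta_i\eta_j<0$ ($i<j$). The
middle one forces equality in (\ref{margin}), hence $L_0=\gamma(n)$, hence equality in (\ref{cs}).
Thus $a$ is $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, and $\eta$ is a non-zero multiple of
$\one_A-\frac an\one$, which has no zero entry. So $A$ and its complement give the required
splitting.

Conversely, let $X$ be balanced bipartite with parts $A$ and $B$. Every normalized vector has
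$R_p\geq\delta^p$ and $L_p\leq\gamma(n)\Delta^p$. Hence $\Gamma_X^p\geq\delta^p-\gamma(n)\Delta^p$,
which says that $\Df^q=\Df^pK\geq1/\gamma(n)$. The vector $\eta=\one_A/|A|-\one_B/|B|$ then
satisfies $Q_r(\eta)=\delta^r-\gamma(n)\Delta^r<0$ for every $r>q$. So $\wp(X)\leq q$, and Theorem
\ref{main} gives equality.
\end{proof}

\section{Intervals of strict $p$-negative type}
We turn to lowering the exponent. That this always produces strict negative type is
\cite[Theorem 5.4]{LW}; for subsets of Hilbert space it goes back to Schoenberg \cite{S1}. The proof
in \cite{LW} combines Schoenberg's theorem on the positive definiteness of the kernels $e^{-td^p}$
with an integral formula for $x^\alpha$ and a limit as $t\to\infty$. A different integral formula
lets us do without the theorem on kernels.

That formula is classical. It is the identity behind the moving average representation of
fractional Brownian motion, due to Mandelbrot and Van Ness \cite{MV} on the line; see
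\cite[Section 2]{He} for several variables.

\begin{lem}\label{kernel}
Let $n\geq2$ and $0<\alpha<1$. For $v\in\Rb^n$ put $f_v(z)=|z-v|^{\alpha-n/2}$. There is a constant
$c\in(0,\infty)$ such that
\[
\int_{\Rb^n}(f_u-f_v)^2\,dz=c\,|u-v|^{2\alpha}\qquad(u,v\in\Rb^n).
\]
\end{lem}

\begin{proof}
Let $c>0$ be the value of the integral for $u=e_1$ and $v=0$. At a small distance $\rho$ from either
pole the integrand is $O(\rho^{2\alpha-n})$. For large $|z|$ it is $O(|z|^{2\alpha-n-2})$, by the
mean value theorem. Since $0<\alpha<1$, it follows that $c<\infty$. For general $u\neq v$, put
$\lambda=|u-v|$ and substitute $z=v+\lambda Uw$, where $U$ is orthogonal and $\lambda Ue_1=u-v$.
The integral becomes $\lambda^{2\alpha-n}\lambda^n c$.
\end{proof}

\begin{thm}[{Li and Weston \cite[Theorem 5.4]{LW}}]\label{lower}
A metric space of $p$-negative type, finite or not, has strict $q$-negative type whenever
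$0\leq q<p$.
\end{thm}

\begin{proof}
By (\ref{zero}) we may take $q>0$. Fix distinct points $x_1,\ldots,x_n$ with $n\geq2$. The form
$Q_p$ is positive semidefinite on $H$, so $Q_p(\eta)=|T\eta|^2$ for some linear map
$T:H\to\Rb^n$. The points $v_i=T(e_i-e_1)$ satisfy $|v_i-v_j|^2=Q_p(e_i-e_j)=d_{ij}^{\,p}$ for
$i\neq j$, so they are distinct.

Apply Lemma \ref{kernel} with $\alpha=q/p$. The functions $g_i=f_{v_i}-f_{v_1}$ lie in
$L_2(\Rb^n)$, and $\|g_i-g_j\|_2^2=c\,d_{ij}^{\,q}$. For $\eta\in H$, expanding the squares and
using $\sum_i\eta_i=0$ gives
\[
c\,Q_q(\eta)=-\frac12\sum_{i,j}\eta_i\eta_j\|g_i-g_j\|_2^2
=\Bigl\|\sum_i\eta_ig_i\Bigr\|_2^2
=\int_{\Rb^n}\Bigl(\sum_i\eta_i\,|z-v_i|^{\alpha-n/2}\Bigr)^2dz.
\]
If $\eta_k\neq0$, the last integrand tends to infinity as $z\to v_k$, because $\alpha<n/2$. The
integral is therefore positive.
\end{proof}

\noindent Finally we recover the classification in \cite[Theorems 5.5 and 5.8]{LW}. The examples are
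those that Li and Weston built from spaces of Enflo \cite{E}, except that we let the block size
vary. Identity (\ref{zero}) shortens their verification.

\begin{thm}\label{intervals}
Let $S(X)$ be the set of $r\geq0$ for which a metric space $X$ has strict $r$-negative type.
\begin{enumerate}
\item[(a)] The sets $S(X)$ with $X$ finite are exactly the intervals $[0,\wp)$ with
$0<\wp\leq\infty$.
\item[(b)] The further sets that occur for infinite $X$ are exactly the intervals $[0,\wp]$ with
$0\leq\wp<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{zero}) and Theorem \ref{lower}, $S(X)$ is an interval that contains $0$ and has right
endpoint $\wp(X)$. For finite $X$ that endpoint is excluded by Corollary \ref{notstrict}. It remains
to give examples. A two-point space has $S(X)=[0,\infty)$.

Given a finite or infinite sequence of numbers $\wp_k>0$, choose integers $N_k\geq2$ with
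$b_k=(1-1/N_k)^{1/\wp_k}\geq\frac12$. Let $X$ be the disjoint union of sets $Y_k$ and $Z_k$, each of
size $N_k$. Put $d(y,z)=b_k$ for $y\in Y_k$ and $z\in Z_k$, and let all other non-zero distances be
$1$. This is a metric because its non-zero values lie in $[\frac12,1]$. Let $\eta\neq0$ be a finitely
supported function on $X$ with sum zero, and let $y_k$ and $z_k$ be its sums over $Y_k$ and $Z_k$.
By (\ref{zero}) and the Cauchy--Schwarz inequality,
\[
Q_r(\eta)=\frac12|\eta|^2+\sum_k(1-b_k^r)\,y_kz_k, \qquad
|y_kz_k|\leq\frac{y_k^2+z_k^2}{2}\leq\frac{N_k}{2}\sum_{x\in Y_k\cup Z_k}\eta(x)^2.
\]
Now $N_k(1-b_k^r)<1$ exactly when $r<\wp_k$. If this holds for all $k$, then $Q_r(\eta)>0$. If it
fails for some $k$, then $Q_r(\one_{Y_k}-\one_{Z_k})=N_k-N_k^2(1-b_k^r)\leq0$. Hence
$S(X)=\bigcap_k[0,\wp_k)$. The single term $\wp_1=\wp$ gives a finite space with $S(X)=[0,\wp)$,
and the sequence $\wp_k=\wp+1/k$ gives $S(X)=[0,\wp]$.
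\end{proof}

\begin{rem}
The proofs of Theorems \ref{main} and \ref{lower} and of Corollaries \ref{notstrict} and
\ref{equality} use only that $d$ is symmetric, zero on the diagonal and positive off it. They
therefore cover the extension to semi-metric spaces noted at the end of \cite{LW}.
\end{rem}

\end{document}
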